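# Asymptotic mean stationarity of random measures in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieuwenhuis proved that a simple point process on ℝ with positive finite sample intensity is asymptotically mean stationary (AMS) under time shifts if and only if it is AMS under event shifts. We extend this to arbitrary pairs of random measures on ℝ^d, with a necessary and sufficient condition in place of the intensity hypothesis. We also characterize AMS with no intensity assumption. For averages over the n nearest points we find the exact additional condition that is needed. It cannot be omitted in any dimension d ≥ 2: for suitable windows these averages can converge in total variation to a law that is not point-stationary.

## 1. Introduction

### 1.1 Previous results

Let P be the law of a simple point process ⋯ < T₀ ≤ 0 < T₁ < ⋯ on ℝ, and let $\mathcal I$ be the invariant σ-field. The law P is *time-AMS* if the Cesàro averages of its time shifts converge setwise, to $P_{ts}$ say. It is *event-AMS* if the Cesàro averages of its shifts to T₁, T₂, … converge setwise, to $P_{es}$ say.

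The main theorem of Nieuwenhuis [12, Theorem 4.2] states that the following are equivalent:

- P is event-AMS and $0<E_{es}[T_1-T_0\mid\mathcal I]<\infty$ a.s.;
- P is time-AMS and $0<E_{ts}[N(0,1]\mid\mathcal I]<\infty$ a.s.

It also relates the two limits. Related results are in [2, §13.4] and [13], and the theory for one transformation is in [5].

In ℝ^d, Thorisson [14, 15] developed point-stationarity, shift-coupling and the dualities between stationary and point-stationary laws. Heveling and Last [6] and Last and Thorisson [9] identified point-stationary and mass-stationary laws with Palm measures. Together with the spatial ergodic theorem [11], this theory gives convergence of averages for a law that is *already known* to agree on $\mathcal I$ with a stationary law of finite sample intensity. Hochman [7], following Feldman [4], proved the ratio ergodic theorem for $\mathbb Z^d$- and $\mathbb R^d$-actions along norm balls; see [3] for symmetric rectangles.

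The difficulty for d ≥ 2 is the converse. On the line, event averages are Cesàro averages of one map, so their limit is automatically invariant. In higher dimensions they are not of this form. The unimodularity of local limits [1, 8] does not apply either, since the observer also sees the configuration outside the averaging window. I know of no earlier converse for d ≥ 2, and Theorem 5 shows that the most obvious one is false.

### 1.2 Setting

Let $(\theta_t)_{t\in\mathbb R^d}$ be a jointly measurable flow on an arbitrary measurable space $(\Omega,\mathcal F)$. Let $\mathcal I$ be the σ-field of strictly invariant events. A *random measure* is a kernel ξ from Ω to ℝ^d such that each ξ(ω) is nonzero and locally finite, and
$$\xi(\theta_t\omega,C)=\xi(\omega,C+t).$$
Marks and accompanying random fields are thus allowed. Lebesgue measure λ is a random measure. We write $Qf=\int f\,dQ$, put 0/0 = 0, and let $B_L$ be the closed Euclidean ball of radius L about 0.

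A finite measure Q is **ξ-stationary** if, for all measurable h ≥ 0,
$$Q\int h(\omega,t)\,\xi(dt)=Q\int h(\theta_t\omega,-t)\,\xi(dt).\tag{1}$$
This is mass-stationarity [9]. It is point-stationarity for simple point processes [6], event-stationarity in the setting of [12], and ordinary stationarity for ξ = λ.

A *gauge* is a Lipschitz, positively homogeneous function p on ℝ^d with p(x) > 0 for x ≠ 0. The windows are $W_r=\{p\le r\}$. They include the dilates of any convex body with 0 in its interior, and they need not be symmetric or convex. Put
$$V(r)=\xi(W_r),\qquad A_rf(\omega)=\frac1{V(r)}\int_{W_r}f(\theta_t\omega)\,\xi(dt).$$
A probability measure P is **ξ-AMS** if $PA_r1_E$ converges as r → ∞ for every $E\in\mathcal F$. No invariance of the limit is assumed.

### 1.3 New results

**Theorem 1.** *For any d, ξ, p and probability measure P, the following are equivalent.*

(a) *P is ξ-AMS.*

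(b) *$A_rf$ converges P-a.s. for each bounded measurable f.*

(c) *P = Q on $\mathcal I$ for some ξ-stationary probability measure Q.*

(d) *P ≪ Q′ on $\mathcal I$ for some finite ξ-stationary measure Q′.*

*In that case Q is the limit in (a), and $A_rf\to E_Q[f\mid\mathcal I]$ P-a.s. for each measurable f ≥ 0. In particular, neither the property nor the limit depends on p.*

There is no intensity hypothesis. The theorem covers, for example, zero sets of recurrent random walks and processes carried by lower-dimensional sets.

Let η be a second random measure. Fix a measurable k ≥ 0 with $\int k(\omega,t)\,\xi(dt)=1$ for all ω. One choice is the normalized indicator of the first ball $B_n$ of positive ξ-mass. Put
$$Sf(\omega)=\int f(\theta_t\omega)\,k(\theta_t\omega,-t)\,\eta(dt).$$
If ξ is a simple point process, η = λ and k selects the nearest point, then S integrates over the Voronoi cell of the origin.

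**Theorem 2.** *Let P be ξ-AMS with limit Q, and put $\rho=E_Q[S1\mid\mathcal I]$. Then*
$$\eta(W_r)/\xi(W_r)\to\rho\in(0,\infty]\qquad P\text{-a.s.}$$
*Moreover, P is η-AMS if and only if ρ < ∞ a.s. In that case its η-limit is $f\mapsto Q(Sf/\rho)$.*

Event averages on the line use a fixed number of points rather than a fixed window. For the analogue, assume ξ(ℝ^d) = ∞ for all ω, and let
$$R_n=\inf\{r\ge0:V(r)\ge n\}.$$
Let $w_n$ equal 1 on $\{p<R_n\}$, 0 on $\{p>R_n\}$, and a constant in [0,1] on $\{p=R_n\}$, chosen so that $\int w_n\,d\xi=n$. Put
$$K_nf(\omega)=\frac1n\int w_n(t)f(\theta_t\omega)\,\xi(dt).$$
For a point process this is the average over the n points nearest to 0, with ties broken uniformly. Call P **event-AMS** if $PK_n1_E$ converges for every $E\in\mathcal F$.

**Theorem 3.** *Suppose ξ has infinite mass. Then P is ξ-AMS if and only if it is event-AMS and $R_{2n}-R_n\to\infty$ in P-probability. The two limits then agree. The condition on $R_n$ can be omitted if $V(r)/r^{d-1}\to\infty$ P-a.s., which always holds for d = 1.*

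**Corollary 4.** *Suppose ξ has infinite mass. In every dimension the following are equivalent.*

1. *P is λ-AMS and $\liminf V(r)/r^d<\infty$ a.s.*
2. *P is event-AMS and $\liminf V(r)/r^d>0$ a.s.*
3. *P is both λ-AMS and event-AMS.*

*In that case $V(r)/\lambda(W_r)$ converges a.s. to a limit in (0,∞), the event limit is ξ-stationary, and the two limit laws are related as in Theorem 2.*

For the last result put $F=\{0\}\cup\bigcup_{j\ge10}[1/j,\,1/j+2^{-j}]$, and consider the gauges
$$p(x)=\|x\|_\infty\quad(d\ge3),\qquad p(x)=|x_2|+\operatorname{dist}(x_1,|x_2|F)\quad(d=2).\tag{2}$$

**Theorem 5.** *For each d ≥ 2 and the gauge (2), there is a law Q of an infinite simple point process on ℝ^d such that*
$$\sup_E|QK_n1_E-Q(E)|\to0,$$
*although Q is carried by an invariant event that is null for every point-stationary law. So Q is event-AMS with limit Q, but it is neither point-stationary nor ξ-AMS.*

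Thus event-AMS and ξ-AMS coincide for all gauges exactly when d = 1. I do not know whether an example as in Theorem 5 exists for the Euclidean norm.

**Relation to [12].** By Theorem 1(c) and [12, Theorem 4.1], the one-sided notions of [12] coincide with ours. Take η = λ and $k(\omega,t)=1\{t=T_0\}$. On configurations with a point at 0 this gives $Sf=\int_0^{T_1}f\circ\theta_t\,dt$. With the two measures exchanged, take $k=1_{[T_0,T_1)}(t)/(T_1-T_0)$, which gives $Sf=f\circ\theta_{T_0}/(T_1-T_0)$. Theorem 2 then yields [12, Theorem 4.2] with its formulas (4.4) and (4.5), and shows that its finiteness hypotheses are necessary.

**Credit for methods.** The implication 1 ⇒ 2 of Corollary 4 is essentially classical. For norm balls, Section 3 is a random-measure counterpart of Hochman's theorem and follows his scheme: a maximal inequality plus negligibility of boundaries. We prove the latter by a short second-moment argument, in place of his induction on coarse dimension. That argument works for all gauges.

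## 2. Preliminaries

We use three facts of Palm theory; see [10] and [9, §2]. For a σ-finite θ-invariant measure μ, the Palm measure $\mu_\xi$ is the σ-finite measure satisfying
$$\mu\int_Cf(\theta_t\omega)\,\xi(dt)=\lambda(C)\,\mu_\xi f\tag{3}$$
for Borel C and f ≥ 0. In particular $\mu_\lambda=\mu$. Neveu's exchange formula states that, for h ≥ 0,
$$\mu_\xi\int h(\omega,t)\,\eta(dt)=\mu_\eta\int h(\theta_t\omega,-t)\,\xi(dt).\tag{4}$$
Mecke's theorem states that a finite measure satisfies (1) if and only if it equals $\mu_\xi$ for some such μ.

By Nikodym's convergence theorem, the setwise limits in the definitions of ξ-AMS and event-AMS are probability measures. The convergence extends to bounded measurable functions. These limits agree with P on $\mathcal I$.

Fix κ ≥ 1 with $|p(x)-p(y)|\le\kappa|x-y|$ and $|x|\le\kappa p(x)$.

**Test functions.** Call a bounded measurable h(ω,t) a *test function* if, for some L and Λ, it vanishes unless
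$$|t|\le L,\qquad \xi(\omega,B_L)\le\Lambda,\qquad \xi(\theta_t\omega,B_L)\le\Lambda .$$
Then
$$\partial h(\omega)=\int[h(\omega,t)-h(\theta_t\omega,-t)]\,\xi(dt)$$
is bounded. By monotone convergence, a finite measure is ξ-stationary if and only if it annihilates every ∂h.

For bounded φ of bounded support, Fubini's theorem gives
$$\int\varphi(x)\,\partial h(\theta_x\omega)\,\xi(dx)=\iint(\varphi(x)-\varphi(y))\,h(\theta_x\omega,y-x)\,\xi(dx)\xi(dy).\tag{5}$$
The ξ-integral of $|h(\theta_x\omega,y-x)|$ in either variable is at most $\Lambda\|h\|_\infty$. For $\varphi=1_{W_r}$, a contributing pair has one member in $W_r\setminus W_{r-\kappa L}$. Hence
$$|A_r\partial h|\le2\Lambda\|h\|_\infty\Big(1-\frac{V(r-\kappa L)}{V(r)}\Big).\tag{6}$$

**A local mass bound.** Let $G_\Lambda=\{\xi(B_1)\le\Lambda\}$, so that $G_\Lambda\uparrow\Omega$. If a Borel set C is covered by N sets of diameter at most 1, then
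$$\int_C1_{G_\Lambda}(\theta_t\omega)\,\xi(dt)\le\Lambda N.\tag{7}$$
Indeed, a covering set that contains some t with $\theta_t\omega\in G_\Lambda$ lies in $t+B_1$.

**Cones.** Partition the compact set {p = 1} into finitely many Borel sets of diameter at most 1/(2κ). Take the cones they generate, and add 0 to one of them. If u, v lie in the same cone and p(v) ≤ p(u), then
$$p(u)-\tfrac32p(v)\le p(u-v)\le p(u)-\tfrac12p(v).\tag{8}$$
This is trivial for v = 0. Otherwise put $\hat u=u/p(u)$ and $\hat v=v/p(v)$, write
$$u-v=(p(u)-p(v))\hat u+p(v)(\hat u-\hat v),$$
and use the Lipschitz bound.

## 3. An ergodic theorem for ξ-stationary laws

Throughout this section $Q=\mu_\xi$ is a ξ-stationary probability measure. By right-continuity, suprema and limits in r may be taken along the rationals, so they are measurable. Put $A^*f=\sup_{r>0}A_r|f|$.

The first lemma combines a Besicovitch–Morse covering argument with Calderón's transference.

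**Lemma 6.** *There is χ = χ(p) such that $Q(A^*f>\alpha)\le\chi\,Q|f|/\alpha$ for α > 0, and $Q(A^*f)^2\le8\chi\,Qf^2$.*

*Proof.* Given finitely many sets $x_j+W_{r_j}$, go through them in order of decreasing radius. Keep a set if its centre lies in no set kept earlier. The kept sets cover all the centres. We show that their multiplicity is bounded by a constant χ.

Fix y and a cone U. Consider the kept indices j with $y-x_j\in U\cap W_{r_j}$, and let i be the first of them. For a later j, put $u=y-x_i$ and $v=y-x_j$. Since $p(u-v)>r_i$, (8) excludes p(v) ≤ p(u). So (8) gives $p(v-u)\le r_j$, and therefore $r_i<p(u-v)\le\kappa^2r_j$. The centres under consideration are thus $r_i/\kappa^3$-separated, and they lie within distance $\kappa r_i$ of y. Comparing volumes bounds their number.

Now let ν be a locally finite measure, g ≥ 0, C a cube and R < ∞. For ε ≥ 0 put
$$C_\varepsilon=\Big\{x\in C:\int_{x+W_r}g\,d\nu>\alpha\,\nu(x+W_{r+\varepsilon})\text{ for some rational }r\in(0,R)\Big\}.$$
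For ε > 0, apply the selection above to a finite (ε/κ)-net in $C_\varepsilon$. The enlarged kept sets $x_j+W_{r_j+\varepsilon}$ cover $C_\varepsilon$, so
$$\nu(C_\varepsilon)\le\frac\chi\alpha\int_{C+W_R}g\,d\nu.$$
Since $C_\varepsilon\uparrow C_0$ as ε ↓ 0, the same bound holds for $C_0$.

Take ν = ξ(ω) and $g(t)=|f(\theta_t\omega)|$, and integrate with respect to μ. By (3),
$$\lambda(C)\,Q\Big(\sup_{0<r<R}A_r|f|>\alpha\Big)\le\frac\chi\alpha\,\lambda(C+W_R)\,Q|f|.$$
Let C ↑ ℝ^d and then R → ∞ to get the first inequality. It implies
$$Q(A^*f>\alpha)\le(2\chi/\alpha)\,Q(|f|1_{\{|f|>\alpha/2\}}).$$
Integrating against 2α dα gives the second. ∎

Define
$$\Omega_0=\{V(r-1)/V(r)\to1\text{ as }r\to\infty\}.$$
On $\Omega_0$ we have V(r−c)/V(r) → 1 for every c. The inclusions
$$W_{r-\kappa|s|}\subset s+W_r\subset W_{r+\kappa|s|}$$
show that $\Omega_0\in\mathcal I$. They also show that, for f ≥ 0, both $\limsup A_rf$ and $\liminf A_rf$ are invariant on $\Omega_0$.

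**Lemma 7 (boundaries are negligible).** $Q(\Omega_0)=1$.

*Proof.* Fix a cone U and put
$$s(r)=\xi\{t\in U:r-1<p(t)\le r\}/V(r).$$
There are finitely many cones, so it suffices to show that s(r) → 0 a.s.

Take intervals $[a_j,b_j)$, 1 ≤ j ≤ q, with $a_1\ge2$ and $a_{j+1}\ge8b_j$. Let $\beta_j$ be the supremum of s over the rationals in $[a_j,b_j)$. We claim that
$$\sum_{j=1}^qQ\beta_j\le2\sqrt{(8\chi+2)q}.\tag{9}$$

Choose measurably a rational $r_j(\omega)\in[a_j,b_j)$ with $s(r_j)\ge\beta_j/2$. Define
$$k_j(\omega,t)=\frac{1\{t\in U,\ r_j-1<p(t)\le r_j\}}{V(r_j)},$$
$$\Gamma_jf(\omega)=\int k_j(\omega,t)f(\theta_t\omega)\,\xi(dt),\qquad g_j(\omega)=\int k_j(\theta_t\omega,-t)\,\xi(dt).$$
Then $\beta_j/2\le\Gamma_j1\le1$. For f ≥ 0 we have $\Gamma_jf\le A^*f$, and (1) gives $Q(fg_j)=Q\Gamma_jf$. Take first f = 1, and then $f=g_j\wedge n$ with n → ∞. Using Lemma 6, we obtain
$$Qg_j\ge\tfrac12Q\beta_j,\qquad Qg_j^2\le8\chi.$$

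For j < i,
$$\Gamma_ig_j(\omega)=\iint k_i(\omega,y)\,k_j(\theta_z\omega,y-z)\,\xi(dy)\,\xi(dz).$$
Where the integrand is nonzero, both y and y − z lie in U, and
$$r_i-1<p(y)\le r_i,\qquad a_j/2<p(y-z)<b_j<p(y).$$
Apply (8) with u = y and v = y − z. It shows that z lies in
$$D_j=\{z:\ a_j/4<r_i(\omega)-p(z)<2b_j\}.$$
Bound $k_i$ by $1/V(r_i)$ and integrate over y, using $\Gamma_j1(\theta_z\omega)\le1$. This gives
$$\Gamma_ig_j\le\xi(D_j)/V(r_i).$$
The sets $D_j$, j < i, are disjoint subsets of $W_{r_i}$. Hence
$$\sum_{j<i}Q(g_ig_j)=Q\sum_{j<i}\Gamma_ig_j\le1.$$
It follows that $Q(\sum_jg_j)^2\le(8\chi+2)q$, and Cauchy–Schwarz gives (9).

Suppose $\delta=Q(\limsup s(r))>0$. By monotone convergence, for any $a_j$ we can choose $b_j$ with $Q\beta_j\ge\delta/2$. This contradicts (9) for large q. ∎

**Proposition 8.** *For each measurable f ≥ 0, we have $A_rf\to E_Q[f\mid\mathcal I]$ on an invariant event of Q-probability one.*

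*Proof.* Let $\mathcal J\subset L^2(Q)$ be the orthogonal complement of the functions ∂h, and let Π be the projection onto $\mathcal J$. For $g\in L^2(Q)$, (1) gives
$$Q(g\,\partial h)=Q\int h(\omega,t)\,[g(\omega)-g(\theta_t\omega)]\,\xi(dt).$$
So $g\in\mathcal J$ if and only if, almost surely, $g(\theta_t\omega)=g(\omega)$ for ξ-a.e. t. For such g we have a.s. $A_rg=g$ for all large r. Also $A_r\partial h\to0$ a.s., by (6) and Lemma 7.

Thus $A_rf\to\Pi f$ a.s. for f in a dense subspace of $L^2(Q)$. By Lemma 6 this holds for all $f\in L^2(Q)$.

For bounded f ≥ 0, the function $1_{\Omega_0}\limsup A_rf$ is an $\mathcal I$-measurable version of Πf. Since $1_E\in\mathcal J$ for $E\in\mathcal I$, it follows that $\Pi f=E_Q[f\mid\mathcal I]$. The weak inequality of Lemma 6 extends the a.s. convergence to $f\in L^1(Q)$.

For general f ≥ 0, apply the integrable case to $f1\{E_Q[f\mid\mathcal I]\le n\}$. Where the conditional expectation is infinite, use $f\ge f\wedge n$. Finally, the subset of $\Omega_0$ on which convergence holds is invariant. ∎

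## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

(c) ⇒ (d) is trivial. For (d) ⇒ (c), multiply Q′ by the density of $P|_{\mathcal I}$ with respect to $Q'|_{\mathcal I}$. An invariant density preserves (1).

Under (c), the invariant event of Proposition 8 has P-probability one. This gives (b) and the stated a.s. limit. Bounded convergence gives (b) ⇒ (a), and under (c) it identifies the limit as Q.

It remains to prove (a) ⇒ (c). Let Q be the limit in (a). We know that P = Q on $\mathcal I$, and must show that Q is ξ-stationary.

The set $W_r$ is covered by $O(r^d)$ sets of diameter 1. By (7), on the event $\{V(r)>r^{d+1}\}$ we have $A_r1_{G_\Lambda^c}\ge1-O(\Lambda/r)$. Hence
$$\limsup_rP(V(r)>r^{d+1})\le Q(G_\Lambda^c).$$
Letting Λ → ∞ shows that $P(V(r)>r^{d+1})\to0$.

Fix c > 0. On the event {V(nc) > 0},
$$\frac1n\sum_{j=n+1}^{2n}\Big(1-\frac{V(jc-c)}{V(jc)}\Big)\le\frac1n\log\frac{V(2nc)}{V(nc)}.$$
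The quantity V(nc) increases to a positive, possibly infinite, limit. So the growth bound shows that the left side tends to 0 in probability. It lies in [0,1], so it also tends to 0 in mean. Therefore
$$\liminf_{r\to\infty}P\big(1-V(r-c)/V(r)\big)=0.$$
Take c = κL in (6). Since $PA_r\partial h\to Q\partial h$, we obtain Q∂h = 0 for every test function h. ∎

### Proof of Theorem 2

By Theorem 1 and Mecke's theorem, $Q=\mu_\xi$ for some μ. Choose k′ for η as k was chosen for ξ, and let S′ be the corresponding operator with the two measures exchanged. By (4), for f ≥ 0,
$$\mu_\xi(Sf)=\mu_\eta f,\qquad\mu_\eta(S'f)=\mu_\xi f.\tag{10}$$
The first identity shows that $\mu_\eta=\rho Q$ on $\mathcal I$. The second shows that invariant $\mu_\eta$-null events are Q-null. Hence ρ > 0 Q-a.s.

*Lower bound.* Put $v_L(\omega)=\int_{B_L}k(\theta_t\omega,-t)\,\eta(dt)$, so that $v_L\uparrow S1$. Then
$$\int_{W_r}v_L(\theta_x\omega)\,\xi(dx)\le\int_{W_{r+\kappa L}}\int k(\theta_y\omega,x-y)\,\xi(dx)\,\eta(dy)=\eta(W_{r+\kappa L}).$$
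Apply Proposition 8 and Lemma 7, and let L → ∞ through the integers. On an invariant event of Q-probability one,
$$\liminf_r\eta(W_r)/\xi(W_r)\ge\rho.\tag{11}$$

*Upper bound.* Let $E=\{0<\rho<\infty\}$. If Q(E) = 0, then (11) already proves the asserted convergence. Otherwise put $\tilde Q=\rho^{-1}1_E\,\mu_\eta$. This is the Palm measure of η under the σ-finite invariant measure $\rho^{-1}1_E\,\mu$. It equals Q(· ∩ E) on $\mathcal I$, so it is finite and η-stationary.

For $G\in\mathcal I$, (10) gives
$$\tilde Q(1_G\,S'1)=Q(\rho^{-1}1_{G\cap E})=\tilde Q(\rho^{-1}1_G).$$
So under the normalization of $\tilde Q$, the conditional expectation of S′1 given $\mathcal I$ is 1/ρ. Now apply (11) with the two measures exchanged. Outside an invariant $\tilde Q$-null event,
$$\liminf_r\xi(W_r)/\eta(W_r)\ge1/\rho.$$
Hence $\eta(W_r)/\xi(W_r)\to\rho$ on an invariant event of Q-probability one, and therefore P-a.s.

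*The criterion.* If ρ < ∞ a.s., then $P=\tilde Q$ on $\mathcal I$. By Theorem 1, P is η-AMS with limit $\tilde Q$. By (10), $\tilde Qf=Q(Sf/\rho)$.

Conversely, suppose P is η-AMS. The convergence just proved, with the measures exchanged, shows that $\xi(W_r)/\eta(W_r)$ has a strictly positive limit P-a.s. So ρ < ∞ a.s. ∎

## 5. Averages over the n nearest points

### Proof of Theorem 3

*Necessity.* Let P be ξ-AMS with limit Q. We have $R_n\to\infty$. For bounded f and large n, $K_nf$ is a convex combination of $A_{R_n}f$ and $\lim_{r\uparrow R_n}A_rf$. So $K_nf\to E_Q[f\mid\mathcal I]$ P-a.s., and P is event-AMS with limit Q.

Moreover $P(\Omega_0)=1$, and $V(R_{2n})\ge2n\ge2V(R_n-1)$. Hence $R_{2n}-R_n\to\infty$ a.s.

*Sufficiency.* Let P be event-AMS with limit Q, and suppose that $\Delta_n=R_{2n}-R_n\to\infty$ in probability. Put
$$\varphi_n(t)=\min\{1,(R_{2n}-p(t))^+/\Delta_n\}$$
if $\Delta_n>0$, and $\varphi_n=0$ otherwise. Define
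$$Q_nf=P\Big(\frac1n\int\varphi_n(t)f(\theta_t\omega)\,\xi(dt)\Big).$$
When $\Delta_n>0$ we have $w_n\le\varphi_n\le w_{2n}$. So for 0 ≤ f ≤ 1,
$$PK_nf-P(\Delta_n=0)\le Q_nf\le2PK_{2n}f.$$
For bounded f, let Q′f be the limit of $Q_nf$ along a fixed free ultrafilter. Then Q′ is a positive linear functional with Q ≤ Q′ ≤ 2Q. The upper bound makes it countably additive, so it is a finite measure.

The function $\varphi_n$ is $(\kappa/\Delta_n)$-Lipschitz. It vanishes outside $\{p<R_{2n}\}$, a set of ξ-mass at most 2n. By (5),
$$|Q_n\partial h|\le4\Lambda\|h\|_\infty\,P\big(\min\{1,\kappa L/\Delta_n\}\big)\to0.$$
So Q′ is ξ-stationary. Since P = Q ≤ Q′ on $\mathcal I$, Theorem 1(d) shows that P is ξ-AMS.

*The growth condition.* Suppose P is event-AMS with limit Q, and $V(r)/r^{d-1}\to\infty$ a.s. Since $n\ge V(R_n-1)$, we have $(1+R_n)^{d-1}/n\to0$ a.s.

Fix c > 0. On $\{\Delta_n\le c\}$, the positive measure $(w_{2n}-w_n)\xi$ has mass n and is carried by the shell $\{R_n\le p\le R_n+c\}$. The 1-neighbourhood of this shell lies in $\{R_n-\kappa\le p\le R_n+c+\kappa\}$, which has volume $O((1+R_n)^{d-1})$. So the shell is covered by $O((1+R_n)^{d-1})$ sets of diameter 1.

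By (7), on $\{\Delta_n\le c\}$,
$$K_{2n}1_{G_\Lambda^c}\ge\tfrac12-O\big(\Lambda(1+R_n)^{d-1}/n\big).$$
Hence $\limsup_nP(\Delta_n\le c)\le2Q(G_\Lambda^c)$. Letting Λ → ∞ shows that $\Delta_n\to\infty$ in probability. ∎

### Proof of Corollary 4

Suppose P is λ-AMS. By Theorem 2, $V(r)/\lambda(W_r)$ has an a.s. limit in (0,∞], and this limit is a.s. finite exactly when P is ξ-AMS. The limit is positive, so Theorem 3 shows that ξ-AMS is equivalent to event-AMS. This proves 1 ⇔ 3, 1 ⇒ 2, and the final assertions.

Under 2, Theorem 3 shows that P is ξ-AMS. The limit of $\lambda(W_r)/V(r)$ is then finite, so P is λ-AMS by Theorem 2. Thus 2 ⇒ 3. ∎

## 6. Proof of Theorem 5

Notation in this section is local. The *height* of a point is its last coordinate. A *row* of a set consists of all its points of one height.

We build, in the style of cutting and stacking, a configuration whose successive rows double in size. Moving to a random one of the n nearest points will nearly preserve the law "uniform row, then uniform point of that row".

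### 6.1 A placement lemma

For integers 0 ≤ m < M and 0 ≤ v < 2^M, let I(m,v) be the dyadic block of $2^m$ consecutive integers that contains v.

**Lemma 9.** *Let p be as in (2), and let M, D ≥ 1 be integers. There exist R > 2D, points $a_{m,v}$ of height 0, and points $b_w$ (0 ≤ w < 2^M) of height R with the following properties.*

*The base cubes $a_{m,v}+[0,D]^d$ and the upper cubes $b_w+[0,D]^d$ are pairwise at sup-distance at least D. For x in the base cube (m,v):*

(i) *p(y−x) < R−D if y is in any base cube;*

(ii) *$p(y-x)=y_d-x_d\in[R-D,R+D]$ if y is in an upper cube with w ∈ I(m,v);*

(iii) *p(y−x) > R+D if y is in any other upper cube.*

*Proof.* Put $L=2^{M+4}D$ and write I(m,v) = {α,…,β}. Note that 2Dv + D ≤ L/8 and D ≤ L/32.

*Case d ≥ 3.* Use the first two coordinates and the last one, setting the others to zero. Let $R=2^{M+2}L$ and
$$b_w=(R+wL,\ R-wL,\ R),\qquad a_{m,v}=\big((\beta+\tfrac12)L+2Dv,\ (\tfrac12-\alpha)L,\ 0\big).$$
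Distinct blocks differ in α or β, and base points with the same block are at least 2D apart. This gives the separation. The union of the base cubes has sup-diameter less than $2^{M+1}L$, which gives (i).

For y in the upper cube w, the first two coordinates of y − x are within L/8 of
$$R+(w-\beta-\tfrac12)L\quad\text{and}\quad R+(\alpha-w-\tfrac12)L.$$
If α ≤ w ≤ β, both coordinates lie in (0, R−D). Otherwise one of them exceeds R+D. This gives (ii) and (iii).

*Case d = 2.* The j-th interval of F is at distance at least $1/(3j^2)$ from the rest of F. Choose J > M + 10 so large that $R=2^JL$ satisfies $R/(3J^2)\ge2^{M+2}L$. With j = J − m, put
$$b_w=(wL,\ R),\qquad a_{m,v}=\big((\alpha-\tfrac12)L-R/j+2Dv,\ 0\big).$$
For different m the terms R/j differ by at least $R/J^2$. For equal m, separation holds as before. Property (i) follows from $p(x)\le|x_1|+|x_2|$ and R/j ≤ R/10.

For y in the upper cube w, we have $R':=y_2-x_2\in[R-D,R+D]$, and $y_1-x_1$ is within L/8 of
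$$R/j+(w-\alpha+\tfrac12)L.$$
The j-th interval of R′F has endpoints within D of R/j and $R/j+2^mL$. If α ≤ w ≤ β, it therefore contains $y_1-x_1$, which gives (ii). Otherwise $y_1-x_1$ is at distance at least 3L/8 − D > 2D from this interval. By the choice of J, it is also at distance more than 2D from the rest of R′F. This gives (iii). ∎

In both cases $p\ge\|\cdot\|_\infty$.

### 6.2 The construction

Put $\ell_0=0$. For k ≥ 1 let $\ell_k$ be independent and uniform on $\{4^k,\dots,2\cdot4^k-1\}$. Put $T_k=2^{\ell_k}$. For now we condition on this sequence.

We construct finite sets $C_k$ with $T_k$ rows, numbered from 0 upwards, in which row j has $c_k2^j$ points. Start with $C_0=\{0\}$ and $c_0=1$.

Given $C_{k-1}$, put $M=T_{k-1}$, $b=T_k/M\ge16$ and $S_0=\emptyset$. To form $S_{l+1}$ from $S_l$, choose an integer D such that:

- suitable translates of $C_{k-1}$ and $S_l$ lie in $[0,D]^d$;
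- D exceeds the value of R + D at every earlier step of the whole construction.

Using Lemma 9, place the translate of $C_{k-1}$ in each base cube and the translate of $S_l$ in each upper cube. The union is $S_{l+1}$. Finally put $C_k=S_b$.

By induction, $S_l$ has lM rows, and its row j has $c_k2^j$ points, where $c_k=M2^Mc_{k-1}$. Since the $T_j$ at least double at each step,
$$c_k\le2^{2(T_0+\dots+T_{k-1})}\le2^{4M}.$$
For 0 ≤ i < b, the recursion places $2^{Mi}$ copies of $S_{b-i}$ in $C_k$. Their bases form *layer i*, which consists of the rows iM,…,iM+M−1.

Independently for each k ≥ 1, choose a uniform layer of $C_k$ and then a uniform copy of $C_{k-1}$ in that layer. The first k choices determine a point $X_k\in C_k$. Its law $\pi_k$ is that of a uniform point in a uniform row.

The sets $C_k-X_k$ increase with k. Their union ω is infinite, contains 0, and has all its points at mutual distance at least 1. Let Q be its law, including the randomness of $(T_k)$.

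Given $(T_j)$ and the choices at levels above k, we have $\omega=\omega^*-X_k$ for a fixed set $\omega^*\supset C_k$, and $X_k$ has law $\pi_k$.

### 6.3 The nearest points

Suppose $X_k$ lies in layer i, in the base cube (m,v) of a copy of $S_{b-i}$. The indices i, m, v are independent and uniform. Given them, the copy is uniform.

Order the points $y\in\omega^*$ by $p(y-X_k)$. By Lemma 9 and the choice of the later values of D, the order is:

1. the $c_k(2^M-1)$ points of the base of this copy;
2. successively, the rows u = 0,…,(b−i−1)M−1 of the union of the upper pieces indexed by I(m,v), where row u consists of $c_k2^{m+u}$ tied points;
3. all other points.

The number of points that precede row u is
$$c_k2^{m+u}+e,\qquad\text{where } e=c_k(2^M-1-2^m),\quad 0\le e\le c_k2^M\le2^{5M}.\tag{12}$$

**Failure of point-stationarity.** If i ≤ b − 3, the row u = M exists. By (12), it has at least half as many points as precede it. So V(r−1)/V(r) ≤ 2/3, where r is its p-distance from $X_k$.

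Given $(T_j)$, the events {i ≤ b−3} are independent over k, and each has probability at least 7/8. The corresponding radii tend to infinity. Hence $Q(\Omega_0)=0$. By Lemma 7, every point-stationary law gives the invariant event $\Omega_0$ probability one. By Theorem 1, Q is not ξ-AMS.

**Convergence.** Let N be uniform on {0,…,n−1}, independent of everything else. Let Y be the point of rank N in the above order, with ranks starting at 0 and ties broken uniformly. Unconditionally, $\omega^*-Y$ has law $QK_n$.

Put N′ = (N − e) mod n. It is uniform and independent of $X_k$. Define
$$Z=\lfloor\log_2(N'/c_k)\rfloor,\qquad H=iM+M-1-m,$$
with Z = 0 if N′ = 0. Then H is uniform on $\{0,\dots,T_k-1\}$ and independent of Z.

Consider the event
$$N'+e<n,\qquad N'\ge c_k2^M,\qquad H+Z+1<T_k.$$
It is determined by (i,m,N′). Its complement has probability at most
$$\varepsilon_{n,k}=\frac{2\cdot2^{5M}}n+\frac{1+\log_2n}{T_k}.$$

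On this event, (12) shows that Y lies in row u = Z − m of the list in item 2. This is part of row (i+1)M + Z − m = H + Z + 1 of $C_k$. Given (i,m,N′), the point Y is uniform on that whole row of $C_k$, because the copy of $S_{b-i}$, the block I(m,v) and the tie-breaking are all uniform.

Since (H+Z+1) mod $T_k$ is uniform, the law of Y is within $\varepsilon_{n,k}$ of $\pi_k$ in total variation. Thus, given $(T_j)$, the laws of $\omega^*-Y$ and ω are within $\varepsilon_{n,k}$ of each other, for every k.

It remains to average over $(T_j)$. Fix an integer A ≥ 3 and put $x=\log_2\log_2n$, with n so large that x > A. A given positive integer l belongs to $\{\ell_k\}$ with probability at most 2/l. So, except with probability at most 2(2A+1)/(x−A), no $\ell_k$ lies in [x−A, x+A]. In that case some k satisfies
$$T_{k-1}\le2^{-A}\log_2n,\qquad T_k\ge2^A\log_2n.$$
Using this k, we obtain
$$\sup_E|QK_n1_E-Q(E)|\le\frac{2(2A+1)}{x-A}+2n^{5\cdot2^{-A}-1}+2^{1-A}.$$
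Let n → ∞ and then A → ∞. ∎
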